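\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\dd}{{\rm d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oL}{\mathcal{L}}
\newcommand{\oI}{\mathcal{I}}
\newcommand{\oE}{\mathcal{E}}
\newcommand{\oA}{\mathcal{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bx}{\mathbf{x}}

\title[Second-order asymptotics of hole probabilities]{Second-order asymptotics of hole probabilities on compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

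\begin{document}

\begin{abstract}
We determine, up to a factor $e^{O(n)}$, the probability that a random holomorphic section of degree $n$ on a compact Riemann surface has no zero in a given smoothly bounded open set. This exhibits the term of order $n\log n$, which lies inside the error term of the estimate of Wu and Xie.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The zeros of a Gaussian holomorphic function repel each other, and they rarely leave a large region empty. For the Gaussian entire function, Sodin--Tsirelson \cite{ST} found the order of decay of this hole probability, and Nishry \cite{Ni} found the leading constant. For sections of positive line bundles, the order of decay is due to Shiffman--Zelditch--Zrebiec \cite{SZZ}. On compact Riemann surfaces the leading term is also known. This article is about the next term.

\medskip

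We work in the setting of Wu--Xie \cite{WX}. Let $(X,\omega_0)$ be a compact Riemann surface of genus $g$ with a K\"ahler form, and let $\oL$ be a Hermitian holomorphic line bundle with positive curvature form $\omega$. We take $\deg\oL=1$, so that $\omega$ is a probability measure. The general case follows by extracting a root of $\oL$ and replacing $n$ by $n\deg\oL$. For large $n$, the space $H^0(X,\oL^n)$ has dimension $N:=n+1-g$. The norm $\|s\|^2:=\int_X|s|^2\omega_0$ defines a standard complex Gaussian measure $\bP_n$ on it.

Fix a non-empty open set $D$ with smooth boundary and $\overline D\neq X$. It has finitely many components, whose closures are disjoint. The hole event is
$$H_{n,D}:=\big\{s\in H^0(X,\oL^n):\ s\text{ has no zero in }D\big\}.$$
For a probability measure $\mu$, let $U'_\mu$ be the solution of $\ddc U'_\mu=\mu-\omega$ with $\int U'_\mu\,\omega=0$, where $\ddc=\frac i\pi\partial\overline\partial$. Consider the functional
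$$\oI_D(\mu):=-\int_XU'_\mu\,\dd\mu+2\max U'_\mu$$
on probability measures supported in $X\setminus D$, which originates in \cite{ZZ,Ze}. Dinh--Ghosh--Wu \cite[Theorem 1.1]{DGW} proved that it has a unique minimizer $\nu$, and that $\nu$ charges $\partial D$. We set
$$I_D:=\oI_D(\nu),\qquad u:=U'_\nu-\max U'_\nu,\qquad \alpha:=\nu(\partial D)\in(0,1].$$
They also showed that $n^{-2}\log\bP_n(H_{n,D})\to-I_D$. The main theorem of Wu--Xie \cite[Theorem 1.1]{WX} refines this to
\begin{equation}\label{WX}
\log\bP_n(H_{n,D})=-n^2I_D+O(n\log n).
\end{equation}

To go further, we replace the maximum in $\oI_D$ by an exponential mean. Define the \emph{thermal energy}
$$I_{D,n}:=\min_\mu\Big(-\int_XU'_\mu\,\dd\mu+\frac1n\log\int_Xe^{2nU'_\mu}\,\omega\Big),$$
where $\mu$ again runs over the probability measures on $X\setminus D$.

\begin{theorem}\label{main}
As $n\to\infty$,
\begin{equation}\label{formula}
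\log\bP_n(H_{n,D})=-n^2I_{D,n}-\frac\alpha2\,n\log n+O(n).
\end{equation}
Moreover, there is a constant $C_D>0$ such that for all large $n$,
\begin{equation}\label{twosided}
-C_D\,n\ \le\ \log\bP_n(H_{n,D})+n^2I_D\ \le\ \frac\alpha2\,n\log n+C_D\,n.
\end{equation}
\end{theorem}

Thus the logarithm can be removed from the lower bound in \eqref{WX}, and the constant in the upper bound is explicit. Neither side of \eqref{twosided} can be improved in general. For $SU(2)$ polynomials, a round annulus attains the lower bound and a disc attains the upper bound, up to $O(n)$; see Remark~\ref{examples}.

\medskip

For a large class of holes, the coefficient of $n\log n$ has a closed form. Let $D_+$ be the union of the components of $D$ whose boundary is charged by $\nu$, so that $D_+=D$ when $D$ is connected. Define the \emph{contact set} $M:=\{u=0\}\cap D_+$. It is compact and non-empty, and it consists of maximum points of $u$. Call $p\in M$ \emph{degenerate} if the Hessian of $u$ at $p$ is singular.

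\begin{theorem}\label{second}
Suppose that $M$ is finite. This holds whenever $\omega$ is real analytic on $D$ and the components of $D$ are simply connected. Then $\nu|_{\partial D}=\sum_{p\in M}a_p\widehat\delta_p$ for unique numbers $a_p\ge0$, where $\widehat\delta_p$ is the harmonic measure of $D$ at $p$, and
$$\log\bP_n(H_{n,D})=-n^2I_D+\kappa\,n\log n+O(n),\qquad
\kappa:=\frac12\sum_{p\ \mathrm{nondegenerate}}a_p+\frac14\sum_{p\ \mathrm{degenerate}}a_p.$$
\end{theorem}

Since $\sum a_p=\alpha$, we have $\alpha/4\le\kappa\le\alpha/2$. So for all these holes the error in \eqref{WX} is positive and of exact order $n\log n$.

To our knowledge, \eqref{WX} was the most precise estimate available for general holes. Later work of Wu treats the leading constant for small balls \cite{Wu1}, and proves a rate $\log n/n$ for volumes of balls of sections \cite{Wu2}. The leading term for $SU(2)$ polynomials on discs is due to Zhu \cite{Zhu}, and the planar hole event is studied in \cite{GN,NW}. Finer expansions are known for rotation-invariant determinantal processes \cite{Ch}, where the hole probability is an explicit product. We do not identify the term of order $n$.

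\medskip

We now outline the proof. It uses neither Zelditch's density formula \cite{Ze} nor Fekete points, on which \cite{WX} is based. There are three ingredients.

\begin{itemize}
\item We prove uniform estimates for the minimizer of the thermal problem (Section~\ref{s:thermal}). Similar approximations of obstacle problems appear in Berman \cite{Be} and Armstrong--Serfaty \cite{AS}. The role of the contact set inside the hole, and its finiteness for planar Jordan holes, were discovered by Nishry--Wennman \cite{NW}.

\smallskip
\item For the lower bound, we construct one section with controlled modulus on $D$ (Section~\ref{s:section}). We then add to it a large convex set of sections that are smaller on $\partial D$ (Section~\ref{s:lower}). This refines the dominant-term argument of \cite{ST,SZZ}.

\smallskip
\item For the upper bound, we use the values of a section at $N$ random points as coordinates (Section~\ref{s:upper}). Evaluation at points of a circle was used for discs in \cite{Ni,Zhu}. The error is only $O(n)$ because the second differences of $\log|s|$ along $\partial D$, with step of order $1/n$, are bounded on average.
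\end{itemize}

Section~\ref{s:prelim} contains background. Formula \eqref{formula} follows from Propositions~\ref{lower} and~\ref{upper}. Estimate \eqref{twosided} and Theorem~\ref{second} are deduced from it in Section~\ref{s:second}.

\medskip

\noindent\textbf{Notations:} Throughout, $n$ is large. The constants $c,C>0$, and those implicit in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $X$, $\omega_0$, the Hermitian bundle $\oL$, and $D$. Distances refer to $\omega_0$, and $\ell$ is arc length on $\partial D$. An effective divisor is identified with its counting measure, and $Z_s$ is the zero divisor of $s$.

\section{Preliminaries}\label{s:prelim}

\subsection{Potentials and balayage}
Let $G$ be the symmetric Green function, with $\ddc G(x,\cdot)=\delta_x-\omega$ and $\int G(x,\cdot)\,\omega=0$; see \cite{La}. It is smooth off the diagonal, and $G(z,w)-\log|z-w|$ is smooth in any chart. For a signed measure $\mu$, put
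$$U'_\mu:=\int G(\cdot,y)\,\dd\mu(y),\qquad G[\mu]:=\iint G\,\dd\mu\,\dd\mu.$$
If $|\mu|\le\omega+\ell$, then $U'_\mu$ is continuous and $O(1)$. For a non-zero section $s$ of $\oL^n$, the function $\log|s|-U'_{Z_s}$ is constant.

On the Sobolev space $H^1(X)$, define
$$\oE(v,f):=\int\dd v\wedge{\rm d^c}f,\qquad \oE(v):=\oE(v,v),\qquad J(v):=\oE(v)-2\int v\,\omega.$$
For positive $\mu$ we have $-G[\mu]=\oE(U'_\mu)\in[0,\infty]$. Hence $I_D=J(u)$. If $v\in H^1$, if $\mu:=\omega+\ddc v$ is a measure, and if $f\in H^1$ is continuous, then
\begin{equation}\label{expand}
\int f\,\dd\mu=\int f\,\omega-\oE(v,f),\qquad J(v+f)=J(v)-2\int f\,\dd\mu+\oE(f).
\end{equation}

Fix a finite atlas. Assign to each $x$, measurably, a chart in which $x$ belongs to a fixed compact set. Let $\D(x,r)$ be the coordinate disc with center $x$ and small radius $r$, and let $m_{x,r}$ be normalized Lebesgue measure on it. Let $v$ be $\omega$-subharmonic, so that $\mu:=\omega+\ddc v\ge0$. Jensen's formula gives
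\begin{equation}\label{mean}
\int v\,\dd m_{x,r}-v(x)=\int_0^r\Big(1-\frac{t^2}{r^2}\Big)\mu(\D(x,t))\,\frac{\dd t}t+O(r^2).
\end{equation}
Taking $r=n^{-1/2}$ and using the convexity of the exponential, we get
\begin{equation}\label{submean}
e^{2nv(x)}\lesssim n\int e^{2nv}\,\omega.
\end{equation}
In particular, $|s(x)|^2\lesssim n\|s\|^2$ for $s\in H^0(X,\oL^n)$.

For a continuous function $f$, let $\widehat f$ be the continuous function that equals $f$ off $D$ and is harmonic on $D$. The \emph{balayage} $\widehat\mu$ of a measure $\mu$ is defined by $\int f\,\dd\widehat\mu=\int\widehat f\,\dd\mu$. Since $\partial D$ is smooth, the Poisson kernel of each component $D'$ is smooth and positive on $D'\times\partial D'$. Also $\widehat\omega\lesssim\omega+\ell$. Indeed, its density on $\partial D$ is a multiple of the normal derivative of the solution of $\ddc v=-\omega$, $v|_{\partial D}=0$, which is smooth on $\overline D$.

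\subsection{Discrete energy}
For $\bx\in X^N$, put $E(\bx):=\sum_{i\ne j}G(x_i,x_j)$. The first lemma is a form of Onsager's smearing argument \cite{On}.

\begin{lemma}\label{onsager}
For every continuous $w\in H^1$ and all radii $0<r_i\le n^{-1/2}$,
$$E(\bx)\le\oE(w)-2N\int w\,\omega+\sum_{i=1}^N\Big(2\int w\,\dd m_{x_i,r_i}-\log r_i\Big)+Cn.$$
\end{lemma}

\begin{proof}
Write $m_i:=m_{x_i,r_i}$ and $\sigma:=\sum m_i$. Two applications of \eqref{mean} give $G(x_i,x_j)\le\iint G\,\dd m_i\,\dd m_j+C/n$. Also $G[m_i]=\log r_i+O(1)$. Thus $E(\bx)\le-\oE(U'_\sigma)-\sum\log r_i+Cn$. Finally,
$$-\oE(U'_\sigma)\le\oE(w)-2\oE(U'_\sigma,w)=\oE(w)+2\int w\,\dd\sigma-2N\int w\,\omega.\qedhere$$
\end{proof}

\begin{lemma}\label{partition}
A positive measure $\mu$ of integer mass $k$, with $1\le k\le N$, is a sum of probability measures $\mu_1,\dots,\mu_k$ such that $-\sum G[\mu_i]\ge\frac k2\log n-Cn$.
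\end{lemma}

\begin{proof}
Fix a $1/2$-H\"older surjection $P:[0,1]\to X$, that is, a Peano curve. Lift $\mu$ to $[0,1]$ by the Borel map $x\mapsto\min P^{-1}(x)$. Cut the lift into $k$ consecutive pieces of mass one, and let $\mu_i$ be their images under $P$. The diameters $d_i$ of the supports of the $\mu_i$ satisfy $\sum d_i^2\le C$, and $G[\mu_i]\le\log d_i+C$. By concavity, $\sum\log d_i\le\frac k2\log(C/k)$. It remains to note that $k\log(n/k)\le n$.
\end{proof}

\subsection{Determinants of sections}
Fix an orthonormal basis $e_1,\dots,e_N$ of $H^0(X,\oL^n)$, and let $\Leb$ be Lebesgue measure in these coordinates. Put $\Delta(\bx):=|\det(e_j(x_i))|^2$. Expanding the determinants shows that for bounded $w$,
\begin{equation}\label{gram}
\det\Big(\int(e_j,e_k)\,e^{-2w}\omega_0\Big)_{j,k}=\frac1{N!}\int_{X^N}\Delta(\bx)\prod_{i=1}^Ne^{-2w(x_i)}\omega_0(x_i).
\end{equation}

\begin{proposition}\label{det}
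Uniformly in $\bx$,
$$\log\Delta(\bx)=E(\bx)+\tfrac12n\log n+\vartheta_n(\bx)+O(n).$$
Here $\vartheta_n\le0$, and the $\omega^{\otimes g}$-average of $\vartheta_n$ over any $g$ of the variables is at least $-C$, whatever the values of the others.
\end{proposition}

\begin{proof}
We use the bosonization formula \cite{Fa,AB}, in the form recorded in \cite{Wu2}:
$$\Delta(\bx)=c_n\,e^{E(\bx)+\sum_i\varphi(x_i)}\,\|\theta\|^2\big(\oL^n(-x_1-\dots-x_N)\big).$$
Here $c_n>0$ is a constant and $\varphi$ is a smooth function independent of $n$. The function $\|\theta\|$ is the norm of the theta section on $\mathrm{Pic}^{g-1}(X)$, for a metric with translation-invariant curvature. For $g=0$ this is Vandermonde's identity, with $\|\theta\|=1$.

Normalize $\max\|\theta\|=1$, and let $\vartheta_n$ be the logarithm of the last factor. As a function of $g$ of the variables, it is quasi-plurisubharmonic on $X^g$ with respect to a fixed form. Its maximum is $0$ by Jacobi inversion. Such functions form a compact subset of $L^1$, which gives the bound on the average.

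It remains to estimate $c_n$. Lemma~\ref{onsager} with $w=0$ and $r_i=n^{-1/2}$ gives $E\le\frac12n\log n+Cn$. Since $\int\Delta\,\omega_0^{\otimes N}=N!$, we get $\log c_n\ge\frac12n\log n-Cn$.

Conversely, Hadamard's inequality and \eqref{submean} give $\Delta\le(Cn)^N$. Choose $N$ independent points, $g$ of them with law $\omega$, and the others with the laws $\mu_i$ given by Lemma~\ref{partition} for $\mu=(N-g)\omega$. The mean of $E$ is $-\sum G[\mu_i]\ge\frac12n\log n-Cn$, and the mean of $\vartheta_n$ is at least $-C$. Hence $\log c_n\le\frac12n\log n+Cn$.
\end{proof}

\section{Regularity of the thermal equilibrium measures}\label{s:thermal}

Consider the closed affine space and the functional
$$\oA:=\{v\in H^1:\ \ddc v=-\omega\text{ on }D\},\qquad F_n(v):=J(v)+\frac1n\log\int e^{2nv}\omega.$$
Adding a constant to $v$ does not change $F_n(v)$.

\begin{lemma}\label{EL}
The functional $F_n$ has a minimizer $u_n$ on $\oA$ for which $\lambda_n:=e^{2nu_n}\omega$ has mass one. It satisfies
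$$\nu_n:=\omega+\ddc u_n=\widehat\lambda_n,\qquad \min_{\oA}F_n=J(u_n)=I_{D,n}\le I_D,$$
and
\begin{equation}\label{crude}
e^{2nu_n}\lesssim n,\qquad\nu_n\lesssim n(\omega+\ell).
\end{equation}
It is continuous on $X$ and smooth off $\partial D$.
\end{lemma}

\begin{proof}
If $\int v\,\omega=0$, then $F_n(v)\ge\oE(v)$ by Jensen's inequality. Weak compactness and Fatou's lemma give a minimizer, which we normalize as stated. By Trudinger's inequality, $e^{2nu_n}$ is integrable. Differentiating in the direction $\widehat f$, for smooth $f$, gives
$$\int\widehat f\,\omega-\oE(u_n,\widehat f)=\int\widehat f\,\dd\lambda_n.$$
Since $f-\widehat f\in H^1_0(D)$ and $u_n\in\oA$, we may replace $\widehat f$ by $f$ on the left. So $\nu_n=\widehat\lambda_n$, which is a probability measure on $X\setminus D$.

For $\mu$ of finite energy, the expression defining $I_{D,n}$ is $F_n(U'_\mu)$. Hence $I_{D,n}=F_n(u_n)=J(u_n)$, and this is at most $F_n(u)\le I_D$. The bounds \eqref{crude} follow from \eqref{submean} and $\widehat\omega\lesssim\omega+\ell$, and they imply continuity. Smoothness off $\partial D$ follows from elliptic regularity.
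\end{proof}

\begin{lemma}\label{limit}
There is a probability measure $\lambda$ on $\{u=0\}$ with
$$\widehat\lambda=\nu,\qquad \lambda|_{X\setminus D}\lesssim\omega,\qquad\lambda(D)=\lambda(D_+)=\alpha.$$
The function $u$ is continuous, and $u<0$ on $\partial D_+$. Moreover, $u_n\to u$ in $L^1$ and $\oE(u_n-u)\lesssim\log n/n$.
\end{lemma}

\begin{proof}
We have $\int u_n\omega\le0$ by Jensen's inequality, and $J(u_n)\le I_D$. So $(u_n)$ is bounded in $H^1$. Any weak limit point $v$ is $\omega$-subharmonic and lies in $\oA$. It satisfies $J(v)\le I_D$, and $v\le0$ by \eqref{crude}. Since $\oI_D(\omega+\ddc v)=J(v)+2\max v$, the uniqueness of $\nu$ forces $v=u$. Thus $u_n\to u$ in $L^1$.

Let $\lambda$ be a weak limit point of $(\lambda_n)$. Then $\widehat\lambda=\nu$. By Hartogs' lemma, $e^{2nu_n}$ is exponentially small on each compact subset of the open set $\{u<0\}$. So $\lambda$ is carried by $\{u=0\}$.

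If $u(x)=0$, then \eqref{mean} with radius $2r$ gives
\begin{equation}\label{quad}
\nu(\D(x,r))\lesssim r^2.
\end{equation}
Hence $\lambda|_{X\setminus D}\le\nu|_{\{u=0\}}\lesssim\omega$. It follows that $\lambda(D')=\nu(\partial D')$ for every component $D'$ of $D$. Positivity of the Poisson kernel gives $\nu\ge c\,\ell$ on $\partial D_+$, so $u<0$ there by \eqref{quad}. Therefore $M$ is compact, and it carries $\lambda|_D$. Consequently $\nu\lesssim\omega+\ell$, and $u$ is continuous.

The function $h:=u_n-u$ is continuous on $X$ and harmonic on $D$. So $\int h\,\dd\nu=\int h\,\dd\lambda=\int u_n\,\dd\lambda$. By \eqref{expand} and \eqref{crude},
$$\oE(h)=I_{D,n}-I_D+2\int u_n\,\dd\lambda\le\frac{\log(Cn)}n.\qedhere$$
\end{proof}

Put $D_0:=D\setminus D_+$. The set $\{u=0\}$ may meet $\partial D_0$, so our estimates are weaker there. This is compensated by the small mass of $\nu_n$ near $D_0$. If $D$ is connected, then $D_0$ is empty and everything related to it can be skipped.

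Let $d_+:=\dist(\cdot,\partial D_+)$. Fix a thin collar $T:=\{d_+<\epsilon_0\}$ such that $u<0$ on $\overline T$, $\overline T\cap\overline{D_0}=\varnothing$ and $\overline{D_+\cup T}\ne X$. Put $D_+^*:=\{\dist(\cdot,D_+)\le\epsilon_0/2\}$. Fix a smooth function $0\le\chi_+\le1$, equal to $1$ on $D_+^*$ and supported in $D_+\cup T$. With $\eta:=n^{-1/3}$, define
$$W:=\{\dist(\cdot,D_0)\le\eta\},\qquad\chi_0:=\min\big(1,(2-\dist(\cdot,D_0)/\eta)^+\big).$$

Let $\nu_n'$ and $\nu_n''$ be the balayages of the restrictions of $\lambda_n$ to $D_+\setminus T$ and to $X\setminus(D_+\cup T)$. They are carried by $\partial D_+$ and by $X\setminus(D\cup T)$ respectively. By Hartogs' lemma, $u_n\le-c$ on $T$. Hence
\begin{equation}\label{decomp}
0\le\nu_n-\nu_n'-\nu_n''\lesssim e^{-cn}(\omega+\ell).
\end{equation}

\begin{proposition}\label{reg}
The following estimates hold uniformly in $n$.
\begin{enumerate}
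\item The density $\dd\nu_n'/\dd\ell$ on $\partial D_+$ is bounded in $C^3$ and is at least $c$. Also $\nu_n'(X)=\alpha+O(\sqrt{\log n/n})$.
\item $\nu_n(W)\le\int\chi_0\,\dd\nu_n\lesssim n^{-1/4}$.
\item On $\{\dist(\cdot,D_0)\ge\eta/2\}\setminus D$, we have $e^{2nu_n}\lesssim1$ and $\nu_n\lesssim\omega+\ell$.
\item $\sup_y\int|G(\cdot,y)|\,\dd\nu_n\lesssim1$ and $|u_n|\lesssim1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{expand} and Lemma~\ref{limit}, every Lipschitz function $f$ satisfies
\begin{equation}\label{test}
\Big|\int f\,\dd(\nu_n-\nu)\Big|\lesssim\sqrt{\oE(f)\log n/n}.
\end{equation}
Using fixed cut-off functions supported in $T$, we get $\nu_n'(\partial D')=\nu(\partial D')+O(\sqrt{\log n/n})$ for each component $D'$ of $D_+$. Since $D'\setminus T$ is compact, (1) follows from the properties of the Poisson kernel. For (2), apply \eqref{test} to $\chi_0$, noting that $\oE(\chi_0)\lesssim1/\eta$ and $\int\chi_0\,\dd\nu\lesssim\eta$.

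On $T$, (3) follows from (1), \eqref{decomp} and $u_n\le-c$. Let $x$ be any other point of the set in (3), and put $r:=n^{-1/2}$. The disc $\D(x,r)=\{|z|<r\}$ misses $\overline D$, so $\ddc u_n=(e^{2nu_n}-1)\omega$ on it. We argue as in Ahlfors' Schwarz lemma. At a maximum point of $\Phi:=e^{2nu_n}(r^2-|z|^2)^2$ in this disc, the inequality $\ddc\log\Phi\le0$ gives
$$n(e^{2nu_n}-1)\le Cr^2(r^2-|z|^2)^{-2}.$$
Hence $\max\Phi\le r^4+Cr^2/n\lesssim r^4$. Evaluating $\Phi$ at $x$ proves (3).

For (4), the integral over $X\setminus W$ is bounded by (3). The points within distance $n^{-2}$ of $y$ contribute $O(\log n/n)$ by \eqref{crude}. The rest of $W$ contributes $O(\nu_n(W)\log n)=O(1)$. Finally, $u_n=U'_{\nu_n}+\int u_n\omega$, and the last term is bounded.
\end{proof}

\section{Constructing a holomorphic section by discretization}\label{s:section}

The goal of this section is the following statement.

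\begin{proposition}\label{section}
There is $s_0\in H^0(X,\oL^n)$ such that $\log|s_0|-nu_n$ is at most $C$ on $X$, at least $-C$ on $\overline{D_+}$, and at least $-C\log^2n$ on $\overline{D_0}$.
\end{proposition}

We discretize $\nu_n'$ and $\nu_n''$ separately. Call a diffeomorphism $\gamma$ from $\mathbb R/\mathbb Z$ onto a component of $\partial D$ \emph{admissible} if its $C^3$ norm is at most $C$ and its speed is at least $c$. Let $\sigma_\gamma$ be the image of Lebesgue measure under $\gamma$. A measure whose density is as in Proposition~\ref{reg}(1) is, on each boundary circle, a multiple of some $\sigma_\gamma$ with $\gamma$ admissible.

\begin{lemma}\label{curve}
Let $\gamma$ be admissible and let $k\asymp n$ be an integer.
\begin{enumerate}
\item For every $t$, the points $y_i:=\gamma(t+i/k)$, $1\le i\le k$, satisfy
$$\sum_{i\ne j}G(y_i,y_j)=G[k\sigma_\gamma]+k\log n+O(n).$$
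\item For every $y\in X$, the function $f(t):=G(\gamma(t),y)$ satisfies
$$\int_0^1\big|f(t+1/k)-2f(t)+f(t-1/k)\big|\,\dd t\lesssim1/n.$$
\item There is an effective divisor $Z$ of degree $k$ such that $U'_Z-kU'_{\sigma_\gamma}$ is at most $C$ on $X$ and at least $-C$ on $\overline D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $G(\gamma(t),\gamma(t'))=\log|e^{2\pi it}-e^{2\pi it'}|+R(t,t')$. Then $R$ is uniformly Lipschitz and has mean $G[\sigma_\gamma]$. The first term sums to $k\log k$, and the second to $k^2G[\sigma_\gamma]+O(k)$.

(2) Let $\gamma(t_0)$ be a point of the curve nearest to $y$, at distance $\delta$. Then
\begin{equation}\label{near}
f(t)=\log(\delta+|t-t_0|)+O(1),\qquad|f''(t)|\lesssim|t-t_0|^{-2}.
\end{equation}
By the second estimate, the range $|t-t_0|\ge2/k$ contributes $O(1/k)$. For $|t-t_0|\le3/k$, the first estimate gives
$$f(t)=\log(\delta+1/k)+O\big(1+\big|\log(k|t-t_0|)\big|\big).$$
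The constant term cancels in the second difference, so the remaining range also contributes $O(1/k)$.

(3) For $0\le\rho\le1/n$, let $\gamma_\rho$ be the parallel curve at distance $\rho$ outside $D$. Take $Z:=\sum_{i=1}^k\gamma_{1/n}(i/k)$. The estimates \eqref{near} hold for $\gamma_{1/n}$. We compare $f(i/k)$ with the mean of $f$ on the interval of length $1/k$ centered at $i/k$.

If this interval is at distance at least $j/k$ from $t_0$, with $j\ge1$, the difference is $O(j^{-2})$. On the $O(1)$ remaining intervals, the mean is $\log(\delta+1/k)+O(1)$. The midpoint value exceeds it by at most $C$. The reverse bound holds when $\delta\ge1/n$, which is the case for $y\in\overline D$. This proves (3) with $\gamma_{1/n}$ in place of $\gamma$.

To return to $\gamma$, let $\delta_\rho$ be the distance from $y$ to $\gamma_\rho$, attained at the parameter $t_\rho$. When $\delta_\rho>0$, the usual bound for the double layer kernel reads
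$$\big|\partial_\rho G(\gamma_\rho(t),y)\big|\lesssim1+\frac{\delta_\rho}{\delta_\rho^2+|t-t_\rho|^2}.$$
Its integral in $t$ is $O(1)$. So the potentials of $\sigma_\gamma$ and $\sigma_{\gamma_{1/n}}$ differ by $O(1/n)$.
\end{proof}

The next proof uses the iterated rounding method of Beck--Fiala \cite{BF}.

\begin{lemma}\label{atom}
There is an effective divisor $Z''$ of degree $n\nu_n''(X)+O(1)$ such that $R:=U'_{Z''}-nU'_{\nu_n''}$ satisfies
$$R\le C\log^2n\ \text{ on }X,\qquad R\ge-C\log^2n\ \text{ on }\overline D,\qquad|R|\le C\ \text{ on }D_+^*.$$
\end{lemma}

\begin{proof}
Put $\delta:=n^{-6}$ and $G_\delta:=\max(G,\log\delta-C_0)$, where $C_0:=\sup|G-\log\dist|$. Then $G\le G_\delta$, with equality at distance at least $\delta$, and $|G_\delta|\lesssim\log n$.

Take a maximal $\delta$-separated subset of $\{\dist(\cdot,D)\ge\delta\}$. Move the mass of $n\nu_n''$ to this set, by distances $O(\delta)$, and call the resulting atomic measure $\mu$. For every $x$,
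\begin{equation}\label{move}
\int G_\delta(x,\cdot)\,\dd\mu=nU'_{\nu_n''}(x)+O(1).
\end{equation}
Indeed, the mass farther than $\sqrt\delta$ from $x$ causes an error $O(n\sqrt\delta)$. By \eqref{crude}, the remaining mass contributes $O(n^2\sqrt\delta\log n)$ to either side.

Cover $X$ by finitely many fixed coordinate squares, and assign each atom to one of them. Subdivide each square dyadically down to a side $\asymp\delta$, so that every smallest square holds at most one atom. There are $O(\log n)$ generations.

We process the dyadic squares from small to large, leaving in each at most six atoms of non-integer weight. When a square $Q$ is reached, it holds at most $24$ such atoms. As long as it holds more than six, some non-zero variation of their weights annihilates all real polynomials of degree at most two. Follow this variation until one weight becomes an integer, and repeat. Each weight stays between two consecutive non-negative integers. So the total change $\varepsilon_Q$ made at $Q$ has total variation at most $24$, and it annihilates quadratic polynomials. At the end, round down the $O(1)$ remaining non-integer weights. This defines $Z''$.

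Fix $x$ and a generation, with side $r$. If $\dist(x,Q)\ge Cr$, Taylor's formula gives
$$\Big|\int G_\delta(x,\cdot)\,\dd\varepsilon_Q\Big|\lesssim\frac{r^3}{\dist(x,Q)^3}.$$
These terms sum to $O(1)$. The $O(1)$ other squares contribute $O(\log n)$, and so does the final rounding. Hence $\int G_\delta(x,\cdot)\,\dd(Z''-\mu)=O(\log^2n)$.

If $x\in D_+^*$, all atoms are at distance at least $c$ from $x$. A generation then contributes $O(r)$, and the total is $O(1)$. We conclude by \eqref{move}, since $U'_{Z''}(x)\le\int G_\delta(x,\cdot)\,\dd Z''$, with equality for $x\in\overline D\cup D_+^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{section}]
Fix a closed disc $B\subset X\setminus\overline D$. If $g\ge1$, the Abel--Jacobi image of $B^g$ contains a ball, and a sum of sufficiently many copies of a ball covers the Jacobian. So, in any genus, there is $k_0$ such that every line bundle of degree at least $k_0$ is represented by an effective divisor supported in $B$.

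In each component of $X\setminus\overline{D_+}$, choose a point outside $\overline D$. Let $\beta$ be the sum of these points. Let $\psi\le0$ be the Dirichlet Green function of each component with pole at the chosen point, extended by $0$ on $\overline{D_+}$. Then $\ddc\psi=\beta-\beta'$, where $\beta'$ has a smooth density on $\partial D_+$. Moreover, $\psi\le-c$ off $D_+^*$, and $\psi$ is bounded on $\overline{D_0}$. With $R$ as in Lemma~\ref{atom}, we can therefore choose an integer $\tau\asymp\log^2n$ such that $\tau\psi+R\le C$ on $X$.

By Proposition~\ref{reg}(1), we can write $n\nu_n'-\tau\beta'=\sum_jt_j\sigma_{\gamma_j}$, with one admissible $\gamma_j$ for each circle of $\partial D_+$, and with $t_j\asymp n$. Put $k_j:=\lfloor t_j\rfloor-K$. If the fixed integer $K$ is large enough, then
$$k_*:=n-\sum_jk_j-\tau\deg\beta-\deg Z''$$
lies between $k_0$ and $C$. Let $Z_j$ be given by Lemma~\ref{curve}(3) for $(\gamma_j,k_j)$. Choose an effective divisor $Z_*$ of degree $k_*$ in $B$ such that $\sum Z_j+\tau\beta+Z''+Z_*$ is the zero divisor of a section $s_0$ of $\oL^n$.

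Note that $U'_\beta-U'_{\beta'}-\psi$ is constant. By \eqref{decomp}, after multiplying $s_0$ by a constant, we obtain
$$\log|s_0|-nu_n=\tau\psi+R+\sum_j\big(U'_{Z_j}-k_jU'_{\sigma_{\gamma_j}}\big)+U'_{Z_*}+O(1).$$
The terms after $\tau\psi+R$ are bounded above on $X$ and below on $\overline D$. The three required bounds follow.
\end{proof}

\section{Lower bound for the hole probabilities}\label{s:lower}

\begin{proposition}\label{lower}
We have $\log\bP_n(H_{n,D})\ge-n^2I_{D,n}-\frac\alpha2n\log n-Cn$.
\end{proposition}

We measure perturbations of $s_0$ in the norm
$$\|s\|_*^2:=\int|s|^2e^{2b-2nu_n}\omega_0,\qquad\text{where}\quad b:=\tfrac12\chi_+\log n+\chi_0\log^3n.$$
On $D_+\cup W$ we have $e^{2b}\ge n$. So \eqref{crude} and Proposition~\ref{reg}(3) give $\|s\|\lesssim\|s\|_*$. Let $\Gamma_n$ be the Gram determinant of $(e_j)$ for the norm $\|\cdot\|_*$.

With a small fixed $c>0$, define
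$$r(x):=\begin{cases}n^{-2}&\text{on }W,\\ c\min\big(n^{-1/2},\,d_+(x)+1/n\big)&\text{off }W,\end{cases}
\qquad a:=\tfrac14\log(1+nd_+)+\chi_0\log n.$$
Both $a$ and $b$ have oscillation $O(1)$ on $\D(x,r(x))$. Moreover,
\begin{equation}\label{smear}
\int nu_n\,\dd m_{x,r(x)}\le nu_n(x)+C.
\end{equation}
This follows from \eqref{mean} and the following bounds for $t\le r(x)$. If $x\in W$, then $\nu_n(\D(x,t))\lesssim nt$ by \eqref{crude}. If $x\notin W$ and $\D(x,r(x))$ misses $\partial D_+$, then $\nu_n(\D(x,t))\lesssim t^2$ by Proposition~\ref{reg}(3). In the remaining case, $r(x)\lesssim1/n$ and $\nu_n(\D(x,t))\lesssim t$.

\begin{lemma}\label{gramlemma}
We have $\log\Gamma_n\le n^2I_{D,n}+\frac\alpha2n\log n+Cn$.
\end{lemma}

\begin{proof}
Put $w:=nu_n-a-b$, so that $\int w\,\omega=O(n)$. Lemma~\ref{onsager} with $r_i=r(x_i)$, together with \eqref{smear}, gives
$$E(\bx)\le n^2J(w/n)+\sum_i\big(2w(x_i)-\log r(x_i)\big)+Cn.$$
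By \eqref{gram}, Proposition~\ref{det} and Stirling's formula,
\begin{equation}\label{g1}
\log\Gamma_n\le-\tfrac12n\log n+n^2J(w/n)+N\log\int\frac{e^{-2a}}{r}\,\omega_0+Cn.
\end{equation}
The last integral is bounded. Indeed, the integrand is at most $1$ on $W$. Off $W$, it is at most a constant times $d_+^{-1/2}+n(1+nd_+)^{-3/2}$.

Next, \eqref{expand} gives
$$n^2J(w/n)=n^2I_{D,n}+2n\int(a+b)\,\dd\nu_n+\oE(a+b).$$
The last term satisfies
$$\oE(a+b)\lesssim\int\frac{n^2}{(1+nd_+)^2}\,\omega_0+n^{1/3}\log^6n\lesssim n.$$
The function $2(a+b)$ equals $\log n$ on $\partial D_+$. On the support of $\nu_n''$, it is at most $\frac12\log n+4\chi_0\log^3n+C$. By \eqref{decomp} and Proposition~\ref{reg}(1),(2),
$$2\int(a+b)\,\dd\nu_n\le\frac{1+\alpha}2\log n+C.$$
Substituting these bounds into \eqref{g1} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Apply \eqref{mean} to $n^{-1}\log|s|$, then use \eqref{smear} and Jensen's inequality. For every section $s$, this yields
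\begin{equation}\label{point}
|s(x)|^2e^{-2nu_n(x)}\lesssim\int|s|^2e^{-2nu_n}\,\dd m_{x,r(x)}\lesssim r(x)^{-2}e^{-2b(x)}\|s\|_*^2.
\end{equation}
Let $\bP_*$ be the standard Gaussian measure for $\|\cdot\|_*$. The $\bP_*$-mean of $|s(x)|^2$ is the squared norm of evaluation at $x$. Where $d_+\lesssim1/n$, we have $r\asymp1/n$ and $e^{2b}=n$. At such points, \eqref{point} shows that $|s|^2e^{-2nu_n}$ has mean $O(n)$.

Cover $\partial D_+$ by $O(n)$ arcs of length $1/n$. By the first inequality in \eqref{point}, the supremum of $|s|^2e^{-2nu_n}$ on one arc is at most $Cn^2$ times its integral over a disc of radius $O(1/n)$. So this supremum also has mean $O(n)$. By Markov's inequality, for a suitable constant $A$, each of the sets
$$\big\{|s|\le A\sqrt n\,e^{nu_n}\text{ on a given arc}\big\},\qquad\big\{\|s\|_*^2\le2N\big\}$$
has $\bP_*$-measure at least $1/2$. Let $\mathcal K$ be the intersection of all these sets.

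The Gaussian correlation inequality \cite{Ro} states that, for a centered Gaussian measure, the measure of an intersection of closed symmetric convex sets is at least the product of their measures. Hence $\bP_*(\mathcal K)\ge e^{-Cn}$. The density of $\bP_*$ is at most $\pi^{-N}\Gamma_n$, so
$$\Leb(\mathcal K)\ge e^{-Cn}/\Gamma_n.$$

For $s\in\mathcal K$, \eqref{point} also gives $|s|e^{-nu_n}\lesssim n^{5/2}e^{-\log^3n}$ on $\partial D_0$. Let $s_0$ be as in Proposition~\ref{section}. For a small fixed $\epsilon>0$, every $s\in\mathcal K$ then satisfies $\epsilon|s|<\sqrt n\,|s_0|$ on all of $\partial D$. The maximum principle for $s/s_0$ on $D$ shows that
$$\sqrt n\,s_0+\epsilon\mathcal K\subset H_{n,D}.$$
We have $\|s_0\|^2\lesssim\lambda_n(X)=1$, and $\|s\|^2\lesssim n$ on $\mathcal K$. So the density of $\bP_n$ is at least $e^{-Cn}$ on $\sqrt n\,s_0+\epsilon\mathcal K$. Thus $\bP_n(H_{n,D})\ge e^{-Cn}/\Gamma_n$, and Lemma~\ref{gramlemma} finishes the proof.
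\end{proof}

\section{Upper bound for the hole probabilities}\label{s:upper}

\begin{proposition}\label{upper}
We have $\log\bP_n(H_{n,D})\le-n^2I_{D,n}-\frac\alpha2n\log n+Cn$.
\end{proposition}

Write $n\nu_n'=\sum_jt_j\sigma_{\gamma_j}$, with one admissible $\gamma_j$ for each circle of $\partial D_+$. Put
$$k_j:=\lfloor t_j\rfloor-2g,\qquad k:=N-g-\sum_jk_j,\qquad k':=k-n\nu_n''(X).$$
Then $k_j\asymp n$, and $1\le k'\le C$ by \eqref{decomp}. We form a random configuration $\bx\in X^N$ from the following independent pieces:
\begin{itemize}
\item for each $j$, a \emph{block} of $k_j$ points $\gamma_j(\xi_j+i/k_j)$, $1\le i\le k_j$, where $\xi_j$ is uniform on $\mathbb R/\mathbb Z$;
\item $k$ points whose laws $\mu_i$ are given by Lemma~\ref{partition} for the measure $n\nu_n''+k'\omega$;
\item $g$ points with law $\omega$.
\end{itemize}
Let $\bE$ denote expectation over $\bx$. The intensity $\sigma:=\bE\sum_i\delta_{x_i}$ satisfies
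\begin{equation}\label{intensity}
|\sigma-n\nu_n|\lesssim\omega+\ell.
\end{equation}

Given $\bx$, define $z(s):=\big(s(x_i)e^{-nu_n(x_i)}\big)_i\in\C^N$, reading each fiber in a unit frame. The real Jacobian of this linear map is $\Delta_*(\bx):=\Delta(\bx)e^{-2n\sum_iu_n(x_i)}$.

\begin{lemma}\label{jac}
We have $\bE\log\Delta_*\ge n^2I_{D,n}+(1+\frac\alpha2)n\log n-Cn$.
\end{lemma}

\begin{proof}
By independence and Lemmas~\ref{curve}(1) and~\ref{partition},
$$\bE\,E(\bx)=G[\sigma]+\sum_jk_j\log n-\sum_iG[\mu_i]+O(n)\ge G[\sigma]+\frac{1+\alpha}2n\log n-Cn.$$
Here we used $\sum k_j=\alpha n+O(\sqrt{n\log n})$. By \eqref{intensity} and Proposition~\ref{reg}(4),
$$G[\sigma]-2n\int u_n\,\dd\sigma=n^2\Big(G[\nu_n]-2\int u_n\,\dd\nu_n\Big)+O(n).$$
The bracket equals $J(u_n)=I_{D,n}$ by \eqref{expand}. Now apply Proposition~\ref{det}. The last $g$ points ensure that $\bE\,\vartheta_n\ge-C$.
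\end{proof}

We next define a probability density $f_\bx$ on $\C^N$ as a product of factors. Write $l_i:=\log|z_i|$. A block of $m$ points, numbered consecutively, receives the factor
$$\prod_{i=1}^m\frac{e^{-2l_i}}{2\pi}\cdot\frac{e^{-(|l_1|+|l_2|)/n}}{4n^2}\cdot\prod_{i=2}^{m-1}\frac{e^{-|l_{i+1}-2l_i+l_{i-1}|}}2.$$
Any other point $x_i$ receives the factor
$$\frac{e^{-2l_i-|l_i|/n}}{4\pi n}\quad\text{if }x_i\in\partial D_0,\qquad\qquad\frac1{\pi(1+e^{2l_i})^2}\quad\text{otherwise}.$$
Each factor has integral one. For a block, this is seen in polar coordinates, taking $l_1$, $l_2$ and the second differences as variables.

\begin{lemma}\label{density}
Let $S$ be the set of sections with $1/2\le\|s\|\le1$ and no zero in $\overline D$. Then $\bE\log f_\bx(z(s))\ge-Cn$ for every $s\in S$.
\end{lemma}

\begin{proof}
Put $\phi:=\log|s|-nu_n$, so that $l_i=\phi(x_i)$. Then
\begin{equation}\label{phi1}
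\int e^{2\phi}\,\dd\lambda_n=\int|s|^2\omega\lesssim1.
\end{equation}
The constant $\log|s|-U'_{Z_s}=\int\log|s|\,\omega$ is at most $C$ by Jensen's inequality. It is at least $-Cn$, because $U'_{Z_s}\le Cn$ and $\|s\|\ge1/2$. So $\phi$ is the potential of $Z_s-n\nu_n$, a measure of total variation at most $2n$, plus a constant of size $O(n)$. Proposition~\ref{reg}(4) gives
\begin{equation}\label{phi2}
\int|\phi|\,\dd(\nu_n+\omega+\ell)\lesssim n.
\end{equation}

We bound the expectation of each type of term in $-\log f_\bx(z(s))$.
\begin{itemize}
\item The normalizing constants contribute $O(n+\sigma(\partial D_0)\log n)$, which is $O(n)$ by Proposition~\ref{reg}(2).
\item The terms $|l_i|/n$ contribute at most $n^{-1}\int|\phi|\,\dd\sigma\lesssim n$.
\item Each of the $O(n)$ second differences has expected modulus $O(1)$, by Lemma~\ref{curve}(2).
\item Off $\partial D$ we have $\sigma\le n\lambda_n+C\omega$. By \eqref{phi1} and \eqref{phi2}, the terms $2\log(1+e^{2l_i})$ contribute at most
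$$2n\int e^{2\phi}\,\dd\lambda_n+C\int(1+|\phi|)\,\omega\lesssim n.$$
\item The terms $2l_i$ contribute $2\int_{\partial D}\phi\,\dd\sigma=2n\int_{\partial D}\phi\,\dd\nu_n+O(n)$, by \eqref{intensity} and \eqref{phi2}.
\end{itemize}
The hole condition is needed only for the last item. Since $s$ has no zero in $\overline D$, the function $\phi$ is harmonic on $D$ and continuous on $\overline D$. As $\nu_n=\widehat\lambda_n$, we get
$$2\int_{\partial D}\phi\,\dd\nu_n=\int_D2\phi\,\dd\lambda_n\le\int e^{2\phi}\,\dd\lambda_n\lesssim1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
For each $\bx$, the change of variables $s\mapsto z(s)$ gives $\int f_\bx(z(s))\Delta_*(\bx)\,\dd\Leb(s)\le1$. Take the expectation, restrict the integral to $S$, and apply Jensen's inequality for each $s$. By Lemmas~\ref{jac} and~\ref{density},
$$\Leb(S)\,\exp\Big(n^2I_{D,n}+\big(1+\tfrac\alpha2\big)n\log n-Cn\Big)\le1.$$
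Since $\oL^n$ has no base point, the sections vanishing somewhere on $\partial D$ form a real one-parameter family of complex hyperplanes. This is a null set. The hole event is a cone, so
$$\Leb(S)=(1-4^{-N})\,\frac{\pi^N}{N!}\,\bP_n(H_{n,D}).$$
Stirling's formula completes the proof, and with it the proof of \eqref{formula}.
\end{proof}

\section{Second term of the hole probabilities}\label{s:second}

Put $\Lambda_n:=n(I_D-I_{D,n})$. Formula \eqref{formula} now reads
\begin{equation}\label{rewrite}
\log\bP_n(H_{n,D})+n^2I_D=n\Big(\Lambda_n-\frac\alpha2\log n\Big)+O(n).
\end{equation}
We estimate $\Lambda_n$ from above with test measures, and from below with test functions. Let $\lambda$ be any measure with the properties listed in Lemma~\ref{limit}, and put $h:=u_n-u$.

\begin{lemma}\label{dual}
For every probability measure $\lambda'=\rho\,\omega$ with bounded density,
\begin{equation}\label{Lup}
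\Lambda_n\le\int\log\rho\,\dd\lambda'-2n\int u\,\dd\lambda'+2n\int h\,\dd(\lambda-\lambda')-n\oE(h).
\end{equation}
For every smooth function $f$ on $X$ that is harmonic on $D$,
\begin{equation}\label{Llow}
\Lambda_n\ge2n\int f\,\dd\lambda-n\oE(f)-\log\int e^{2n(u+f)}\omega.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{expand}, $\Lambda_n=2n\int h\,\dd\lambda-n\oE(h)$. Since $\int e^{2nu_n}\omega=1$, Jensen's inequality gives $2n\int(u+h)\,\dd\lambda'\le\int\log\rho\,\dd\lambda'$. Together these prove \eqref{Lup}. For \eqref{Llow}, expand the right side of $I_{D,n}\le F_n(u+f)$ by \eqref{expand}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By \eqref{rewrite}, it suffices to show that
$$\frac\alpha2\log n-C\le\Lambda_n\le\alpha\log n+C.$$
For the upper bound, apply \eqref{Lup} to
\begin{equation}\label{smoothed}
\lambda':=\lambda|_{X\setminus D}+\int_Mm_{x,n^{-1/2}}\,\dd\lambda(x).
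\end{equation}
The mean value property gives $\int h\,\dd(\lambda-\lambda')=0$, and \eqref{mean} gives $\int u\,\dd\lambda'\ge-C/n$. The density is $O(1)$ off $D$ and $O(n)$ on $D$, and $\lambda'(D)=\alpha$. Hence $\Lambda_n\le\alpha\log n+C$.

For the lower bound, recall that $\ddc u=-\omega$ on $D$. So each point of $M$ has a coordinate square on which $\partial_x^2u\le-c$, for a suitable coordinate $z=x+iy$. Since $u\le0$, the integral of $e^{2nu}$ over each horizontal segment of this square is $O(n^{-1/2})$. Finitely many such squares cover $M$, and $u\le-c$ on the rest of $D_+\cup T$. Therefore $\int_{D_+\cup T}e^{2nu}\omega\lesssim n^{-1/2}$. Now \eqref{Llow} with $f=\frac{\log n}{4n}\chi_+$ gives $\Lambda_n\ge\frac\alpha2\log n-C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
\textbf{Step 1: finiteness of $M$.} Assume that $\omega$ is real analytic on $D$ and that the components of $D$ are simply connected. Then $u$ is real analytic on $D$. Near $p\in M$, choose a coordinate with $\partial_x^2u<0$. Locally, $M$ is the zero set of the restriction of $u$ to the analytic arc $\{\partial_xu=0\}$. So either $p$ is isolated in $M$, or $M$ coincides with this arc near $p$.

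If $M$ were infinite, its non-isolated points would form a non-empty compact one-dimensional manifold. Thus $M$ would contain a Jordan curve, which bounds a disc in $D$. On this disc $u$ is strictly superharmonic with zero boundary values, hence positive. This contradicts $u\le0$.

\smallskip\noindent
\textbf{Step 2: the local picture.} From now on, assume only that $M$ is finite. The numbers $a_p:=\lambda(\{p\})$ give the stated formula for $\nu|_{\partial D}$. By Riemann--Roch, meromorphic functions with a single pole outside $\overline{D_+\cup T}$ realize arbitrary $2$-jets on $M$. Integrating their real parts against $\nu|_{\partial D}$ shows that the $a_p$ are unique.

Put $q_p:=1$ if $p$ is nondegenerate, and $q_p:=3/4$ otherwise. By \eqref{rewrite}, we must show that
$$\Lambda_n=\sum_{p\in M}a_pq_p\log n+O(1).$$
Fix a holomorphic coordinate $z=x+iy$ centered at each $p$. At a degenerate point the Hessian has rank one, so we may arrange that $u=-x^2+O(|z|^3)$. The equation $\partial_xu=0$ then defines a curve $x=\xi(y)=O(y^2)$. Since $u\le0$, we have $u(0,y)=O(y^4)$. Also $\partial_xu(0,y)=O(y^2)$. Therefore, near a degenerate point,
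\begin{equation}\label{degenerate}
-C(x^2+y^4)\le u\le-\tfrac12(x-\xi(y))^2.
\end{equation}

\smallskip\noindent
\textbf{Step 3: the upper bound for $\Lambda_n$.} Modify \eqref{smoothed} by spreading the mass at each degenerate point uniformly over the rectangle $|x|\le n^{-1/2}$, $|y|\le n^{-1/4}$. Then $\rho\lesssim n^{q_p}$ near $p$, and $\int u\,\dd\lambda'\ge-C/n$ by \eqref{degenerate}. The rectangles are symmetric about their centers, and $h$ is harmonic on $D$. Taylor's formula and interior derivative estimates give
$$\Big|\int h\,\dd(\lambda-\lambda')\Big|\lesssim n^{-1/2}\oE(h)^{1/2}.$$
So the last two terms of \eqref{Lup} sum to at most $C\sqrt{n\oE(h)}-n\oE(h)$, which is bounded above. Hence $\Lambda_n\le\sum a_pq_p\log n+C$.

\smallskip\noindent
\textbf{Step 4: the lower bound for $\Lambda_n$.} Multiply by $\chi_+$ the real parts of suitable meromorphic functions from Step 2. This gives fixed smooth functions $f_1,f_2$, harmonic on $D$ and supported in $D_+\cup T$, such that at every $p\in M$,
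$$f_1=q_p+O(|z|^3),\qquad f_2=x^2-y^2+O(|z|^3).$$
Take $f:=\frac{\log n}{2n}f_1+n^{-1/2}f_2$. Then $n\oE(f)\lesssim1$ and $2n\int f\,\dd\lambda=\sum a_pq_p\log n$. On a small fixed neighborhood of $p$, using \eqref{degenerate} in the second case,
$$e^{2n(u+f)}\le\begin{cases}n\,e^{-cn|z|^2}&\text{if $p$ is nondegenerate},\\ n^{3/4}\,e^{-cn(x-\xi(y))^2-c\sqrt n\,y^2}&\text{if $p$ is degenerate}.\end{cases}$$
Both bounds have integral $O(1)$. Outside these neighborhoods, $u+f\le0$ for large $n$. So \eqref{Llow} gives $\Lambda_n\ge\sum a_pq_p\log n-C$.
\end{proof}

\begin{remark}\rm\label{examples}
Consider $SU(2)$ polynomials, that is, $X=\mathbb P^1$ with the Fubini--Study form. If $D$ is invariant under rotations about $0$, then so is $u$, by uniqueness.

For the disc $D=\{|z|<r\}$, it follows that $u=-\frac12\log(1+|z|^2)$ on $D$. So $M=\{0\}$ is nondegenerate and $\kappa=\alpha/2$. If $r\ge1$, the function $v:=\log^+(|z|/r)-\frac12\log(1+|z|^2)$ has maximum $0$, and $\omega+\ddc v=\widehat\delta_0$. By \eqref{expand}, $J(u)=J(v)+\oE(u-v)$, so $u=v$. Thus $\alpha=1$, $I_D=\log r+\frac12$, and
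$$\log\bP_n(H_{n,D})=-\Big(\log r+\frac12\Big)n^2+\frac12n\log n+O(n).$$

For the annulus $D=\{r_1<|z|<r_2\}$ with $0<r_1<r_2<\infty$, the function $u|_D$ is strictly concave in $\log|z|$. So $M$ is a circle. After averaging $\lambda$ over rotations, the measure \eqref{smoothed} has density $O(\sqrt n)$ on $D$. Then \eqref{Lup} gives $\Lambda_n\le\frac\alpha2\log n+C$, and therefore
$$\log\bP_n(H_{n,D})=-n^2I_D+O(n).$$
\end{remark}

\end{document}
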